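\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\bA}{\mathbf A}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sL}{\mathsf L}
\newcommand{\sr}{\mathsf r}
\newcommand{\sm}{\mathsf s}

\begin{document}

\begin{center}
{\large\bf The range of the scattering transform\\ for differential systems with a singularity.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We study the $n\times n$ system $y'=(\rho B+x^{-1}A+q(x))y$, $x>0$, with a complex diagonal matrix $B$. Necessary and sufficient conditions are found for the solvability of the inverse scattering problem in the class $(1+x)^sq\in L_2$, for all $s>1/2$ close enough to $1/2$. Eigenvalues and spectral singularities are unrestricted, and no condition is imposed on the reconstructed potential. In their absence the scattering transform is a biholomorphic map onto an open dense part of an explicitly described set of Sobolev functions.

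\bigskip
{\bf 1. Introduction.} The subject of this paper is the inverse scattering problem for the system
$$
y'=\bigl(\rho B+x^{-1}A+q(x)\bigr)y,\quad x>0. \eqno(1.1)
$$
The constant $n\times n$ matrices $A,B$ are given, and the potential $q$ is to be recovered.

For $A=0$ and complex $B$ the theory goes back to Beals and Coifman \cite{BC}, who treated generic potentials. Zhou removed the restrictions on the discrete spectrum \cite{Z1}, and found weighted Sobolev spaces between which the AKNS scattering transform is a bijection \cite{Z2}. The case $A\ne0$, $n=2$ is that of radial Dirac operators; see \cite{AHM}, \cite{BEKT}, \cite{Ser}.

The scattering theory for $A\ne0$, $n>2$ was begun by Ignatyev \cite{I1}. He constructed the Weyl-type solutions and proved that their jump matrix $v$ determines $q$ when the characteristic functions have no zeros (Condition $G_0$ below). The general case was left open. His later papers treat integrable potentials \cite{I2}, the properties of $v$ \cite{I4}, a reconstruction formula and a linear main equation \cite{I3}, \cite{I5}, and the characterization problem \cite{I6}. The last is the work closest to ours. We have not been able to consult its text. In the form known to us, Ignatyev's criterion concerns potentials in $L_1\cap L_p$, $p>2$, under Condition $G_0$, with no three entries of $B$ collinear. One of its requirements is that the function produced by the reconstruction formula belong to $L_1\cap L_p$.

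We describe the data of {\it all} potentials in a weighted $L_2$ space. The data are a triangular Weyl matrix, taken modulo entire factors. Theorem 7.1 gives necessary and sufficient conditions on this matrix, together with uniqueness and a reconstruction formula. The zeros of the characteristic functions may be multiple or infinite in number, and they may lie on the continuous spectrum or at $\rho=0$. The integrability of the reconstructed potential at both ends of the half-line is a conclusion of the theorem. Integer differences of the eigenvalues of $A$ and collinear entries of $B$ are allowed.

Under Condition $G_0$ the data reduce to $n(n-1)$ independent scalar functions of class $H^s$, and the scattering transform is biholomorphic (Theorem 7.2). As in the regular non-self-adjoint theory, one of the conditions is that a homogeneous Fredholm equation have only the zero solution. In the setting of Theorem 7.2 we show that this holds on an open dense set of data, and that it is automatic for symmetric systems of Dirac type (Corollary 7.1). Our class admits rougher potentials than $L_1\cap L_p$ but requires slightly faster decay; the unweighted class $L_1$ is not covered.

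Both directions of the proof compare the potential on an interval $(T,2T)$ with the oscillation of the data at the scale $1/T$. In the direct problem we use the fundamental tensors of \cite{BDT}, \cite{I1}. The contribution of $(T,2T)$ to them continues analytically to a distance of order $1/T$, so an $L_2$ bound gives the exact smoothness. In the inverse problem we use two equivalent Riemann--Hilbert problems for the matrix of spectral mappings \cite{Y}. The first has lower triangular jumps and controls $x\to0$. The second is built from upper triangular factors and controls $x\to\infty$. The auxiliary circle and the cut-off potential are ideas of Zhou \cite{Z1}, and the analytic approximation of triangular factors comes from Deift and Zhou \cite{DZ}. Weyl functions modulo entire functions are familiar from singular Weyl theory \cite{BEKT}.

The following is in force throughout, together with Condition $R_0$ of Section 2.

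\medskip
{\bf Assumption 1.} $B=\diag(b_1,\dots,b_n)$, $n\ge2$, where the $b_j$ are distinct and $\sum b_j=0$. The matrix $A$ is off-diagonal, and its eigenvalues satisfy $\re\mu_1<\dots<\re\mu_n$. The numbers $s,\gamma$ are fixed so that
$$
0<s-\tfrac12<\gamma<\min\Bigl\{\tfrac12,\ \min_k\re(\mu_{k+1}-\mu_k)\Bigr\}.
$$
Potentials are taken from the space $X_s\subset L_1(0,\infty)$ of off-diagonal matrix functions with $(1+x)^sq\in L_2(0,\infty)$.

\bigskip
{\bf 2. The unperturbed system.}

Let $\Sigma$ be the union of the lines $\re\rho(b_j-b_k)=0$, $j\ne k$. The components of $\mathbb C\setminus\Sigma$ are called {\it sectors}, and functions of $\rho$ are defined sector by sector. In a sector $S$ we fix a branch of $\log\rho$ and list the $b_j$ as $R_1,\dots,R_n$ so that $\re\rho R_1<\dots<\re\rho R_n$. We put $R=\diag(R_j)$, and $\Pi$ is the permutation matrix with $B\Pi=\Pi R$. The rays of $\Sigma$ are oriented away from $0$. The subscripts $+$ and $-$ denote limits from the left and from the right.

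Let $\cN$ be the group of upper triangular matrices with unit diagonal. A matrix $G$ with nonzero leading principal minors has a unique factorization $G=\sL(G)u$ with $\sL(G)$ lower triangular and $u\in\cN$. Put $\mu=\diag(\mu_j)$ and choose $\fh$ with $A\fh=\fh\mu$, $\det\fh=1$.

We need two classical facts about the system $y'=(B+z^{-1}A)y$; see \cite{W}, \cite{G}. First, let $K$ be a {\it half-sector}, that is, a closed angle between the bisector of $S$ and a boundary ray of $S$. In a slightly larger angle there is a fundamental matrix
$$
E^0(z)=\bigl(\Pi+O(z^{-1})\bigr)e^{zR},\quad |z|\ge1. \eqno(2.1)
$$
No power of $z$ appears because $A$ is off-diagonal. Second, there is a fundamental matrix $c(z)=\hat c(z)z^\mu z^N$, where $\hat c$ is entire, $\hat c(0)=\fh$, and $N_{jk}=0$ unless $\mu_j-\mu_k$ is a positive integer. In particular $c(z)z^{-\mu}=\fh+O(|z|^\gamma)$ near $0$. We adopt the standing hypothesis of \cite{I1}.

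\medskip
{\bf Condition $R_0$.} In every sector the leading principal minors of $c^{-1}E^0$ are nonzero.

\medskip
Put $\psi^0=c\,\sL(c^{-1}E^0)=E^0u^0$, $u^0\in\cN$. Two choices of $E^0$ in the same sector differ by a factor from $\cN$, so $\psi^0$ depends only on $S$. With an invertible diagonal matrix $d$ we have
$$
\psi^0(z)z^{-\mu}=\fh d+O(|z|^\gamma)\quad\mbox{for bounded }z, \eqno(2.2)
$$
$$
\bigl(\psi^0(z)e^{-zR}\bigr)^{\pm1}=O(1),\quad z\in\overline S,\ |z|\ge1. \eqno(2.3)
$$
The matrix $\Psi^0(x,\rho)=\psi^0(\rho x)$ solves (1.1) with $q=0$. Its jump $v^0=(\Psi^0_-)^{-1}\Psi^0_+$ is constant on each ray.

On a ray of $\Sigma$ the indices split into {\it blocks} on which $\re\rho R_j$ is constant. The permutation matrix $w=\Pi_-^{-1}\Pi_+$ reverses each block. The set $\cN w\cN$ consists of the block upper triangular $v$ for which all leading principal minors of $w^{-1}v$ equal $1$. In particular it is closed. Gauss factorization of $w^{-1}v$ gives a unique representation
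$$
v=\sr\,w\,u,\qquad \sr,u\in\cN,\quad \sr\mbox{ block diagonal}, \eqno(2.4)
$$
in which $\sr$ and $u$ are polynomials in the entries of $v$. If $v$ is also lower triangular, then it is block diagonal and $v=\sL(\sr w)$. Each pair $b_j,b_k$ shares a block on exactly two rays. Thus the matrices $\sr$ of all the rays have $n(n-1)$ free entries in total.

On a ray, identified with $(0,\infty)$, we use the Sobolev space $H^s$ with
$$
\|f\|_{H^s}^2=\|f\|_2^2+\int_0^1\|f(\cdot+h)-f\|_2^2\,h^{-1-2s}dh,
$$
and its subspace $H^s_0$ defined by $f(0)=0$. As $1/2<s<1$, $H^s$ is an algebra of H\"older functions vanishing at infinity, and holomorphic functions operate on it. Continuous piecewise $H^s$ functions belong to $H^s$. If $f'(\tau)=O(\tau^{\gamma-1})$, then $f\in H^s$ near $0$. By Plancherel's theorem and Hilbert's inequality, the kernels
$$
(1+\tau t)^{-1}\quad\mbox{and}\quad e^{\lambda\tau t}\quad(\re\lambda\le0,\ \lambda\ne0) \eqno(2.5)
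$$
define bounded operators in $L_2(0,\infty)$. The sign $\lesssim$ denotes an inequality up to a constant factor.

\bigskip
{\bf 3. Smoothness of the fundamental tensors.}

For a multi-index $\alpha=(\alpha_1<\dots<\alpha_k)$ and a matrix $y$ with columns $y_j$ we write $y_\alpha=y_{\alpha_1}\wedge\dots\wedge y_{\alpha_k}$. For the numbers $R_j$ and $\mu_j$, the symbols $R_\alpha$ and $\mu_\alpha$ denote sums over $j\in\alpha$. We put $[k]=(1,\dots,k)$. A matrix $G$ acts in $\wedge^k\mathbb C^n$ multiplicatively, as $\wedge^kG$, and as a derivation, $G^{(k)}$. Wedge products of solutions of (1.1) satisfy the {\it tensor system} $Y'=(\rho B+x^{-1}A+q)^{(k)}Y$.

A linear form $\ell$ on $\wedge^{k-1}\mathbb C^n$ defines a linear map $\iota_\ell:\wedge^k\mathbb C^n\to\mathbb C^n$ by $\iota_\ell y_{[k]}=\sum_j(-1)^{k-j}\ell(y_{[k]\setminus j})\,y_j$. Clearly
$$
\iota_\ell\,y_{[k]}\in\ell(y_{[k-1]})\,y_k+\operatorname{span}(y_1,\dots,y_{k-1}). \eqno(3.1)
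$$

\medskip
{\bf Lemma 3.1.} For $q\in X_s$ system (1.1) has a fundamental matrix $C(x,\rho)$, entire in $\rho$, such that $Cx^{-\mu}\to\fh$ as $x\to0$, locally uniformly in $\rho$. It is unique up to an entire lower unipotent right factor.

\medskip
{\bf Proof.} Put $y=x^{\mu_k}\fh\eta$ and $p=\fh^{-1}(\rho B+q)\fh$. Consider the equations
$$
\eta_j(x)=\delta_{jk}+\int_{x_j}^x(x/t)^{\mu_j-\mu_k}(p\eta)_j(t)\,dt,\quad 0<x\le x_*,
$$
where $x_j=0$ for $j\le k$ and $x_j=x_*$ for $j>k$. The kernels are bounded by $1$. For $\rho$ in a given disk and small $x_*$, the contraction principle gives a solution holomorphic in $\rho$, and $\eta_j\to\delta_{jk}$ as $x\to0$. So $C$ exists in every disk.

Two such matrices differ by a factor $L$ with $x^\mu Lx^{-\mu}\to I$, which means that $L$ is lower unipotent. Hence the tensors $C_n\wedge\dots\wedge C_k$ at $x=1$ do not depend on the choice. They are entire and have no zeros. By the B\'ezout property of entire functions, on each of them some entire linear form takes the value $1$. Formula (3.1), with the columns in reverse order, now gives entire initial values $C(1,\rho)$. \hfill$\Box$

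\medskip
We call $C$ a {\it regular frame}, and we fix one such frame $C^0$ for $q=0$.

For each $\rho\in\overline S\setminus\{0\}$ there is also a fundamental matrix $E(x,\rho)$ with $Ee^{-\rho xR}\to\Pi$ as $x\to\infty$. Indeed, the substitution $y=(I+(\rho x)^{-1}A_1)\tilde y$ with $[B,A_1]=-A$ gives an integrable perturbation of $\rho B$ for large $x$, and Levinson's theorem \cite{CL} applies.

Fix a half-sector $K$, and let $\omega\mathbb R_+\subset\Sigma$, $|\omega|=1$, be its boundary ray. A multi-index $\alpha$ of length $k$ is {\it minimal} if $\re\omega R_\alpha=\re\omega R_{[k]}$. Put $K_\alpha=K$ if $\alpha=[k]$, and let $K_\alpha$ be the closed ray for the other minimal $\alpha$. Define
$$
W(z)=z^{\mu_{[k]}}(1+z/\omega)^{-\mu_{[k]}}e^{zR_\alpha},\qquad
f(x,\rho)=\frac{E_\alpha(x,\rho)}{W(\rho x)},\qquad f^0(z)=\frac{E^0_\alpha(z)}{W(z)}.
$$
Values at $x=0$ and at $\rho=0$ are understood as limits.

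\medskip
{\bf Theorem 3.1.} Let $q\in X_s$, let $\alpha$ be minimal, and fix $x\ge0$.
\begin{enumerate}
\item $f(x,\rho)$ does not depend on the choice of $E$. It is continuous in $K_\alpha$ and holomorphic in the interior, and $f(x,\rho)-f^0(\rho x)\to0$ as $\rho\to\infty$.
\item On the ray this difference belongs to $H^s$. It depends holomorphically on $q\in X_s$, both in $H^s$ and in the uniform norm on $K_\alpha$.
\item $f(0,\rho)=\Delta_\alpha(\rho)\fh_{[k]}$, where $\rho^{\mu_{[k]}}\Delta_\alpha$ is the minor of $C^{-1}E$ with rows $[k]$ and columns $\alpha$. For $q=0$ the function $\Delta_\alpha$ is a constant $\Delta^0_\alpha$. Moreover $f(x,0)=\Delta^0_\alpha f_k(x)$, where $f_k$ does not depend on $\alpha$, and $f_k(x)\ne0$ for $x>0$.
\end{enumerate}

{\bf Proof.} For $z=\theta\zeta$, $0<\theta\le1$, put
$$
g(z,\zeta)=\wedge^k\bigl(\psi^0(z)\psi^0(\zeta)^{-1}\bigr)\,W(\zeta)/W(z).
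$$
We have $\re\mu_\beta>\re\mu_{[k]}+\gamma$ for $\beta\ne[k]$. So (2.2) gives, for bounded $\zeta$,
$$
g(\theta\zeta,\zeta)=g_0(\theta)+O(|\zeta|^\gamma),\qquad f^0(\zeta)=\Delta^0_\alpha\fh_{[k]}+O(|\zeta|^\gamma), \eqno(3.2)
$$
where $\Delta_\alpha^0$ is a constant and $g_0(\theta)=\theta^{-\mu_{[k]}}\wedge^k(\fh\theta^\mu\fh^{-1})$ is bounded. Also $g(\theta\zeta,\zeta)$ has a limit as $\theta\to0$.

For $|z|\ge1$ the kernel $g$ is bounded by (2.3) and the minimality of $\alpha$. The case $|z|<1<|\zeta|$ follows by composition. Thus $g$ and $f^0$ are bounded for $\zeta\in K_\alpha$. For small $\ve>0$ the same bounds hold in
$$
\Lambda=\{\omega(\tau+i\eta):\ \tau>0,\ |\eta|\le\ve\min(\tau,1)\},
$$
because there the exponentials change only by bounded factors.

The Volterra equation
$$
f(x)=f^0(\rho x)-\int_x^\infty g(\rho x,\rho t)\,q^{(k)}(t)f(t)\,dt \eqno(3.3)
$$
is solved by its Neumann series, whose $p$-th term is $O((\mathrm{const}\,\|q\|_1)^p/p!)$. Then $Wf-E_\alpha$ solves the tensor system and is $o(e^{\rho xR_\alpha})$ as $x\to\infty$. Expanding it in the basis $E_\beta$ and using minimality, we see that it is zero. This identifies $f$. Continuity and holomorphy follow by dominated convergence.

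The formula for $f(0,\rho)$ follows by expanding $E_\alpha$ in the basis $C_\beta$. At $\rho=0$ equation (3.3) has the kernel $g_0(x/t)$ and the free term $\Delta_\alpha^0\fh_{[k]}$. Hence $f(x,0)=\Delta_\alpha^0f_k(x)$, where $x^{\mu_{[k]}}f_k$ is a nontrivial solution of the tensor system. This proves part 3.

Let $q_{\beta\alpha}$ be the entries of $(\Pi^{-1}q\Pi)^{(k)}$. Since $q$ is off-diagonal, $q_{\beta\alpha}=0$ unless $\beta$ and $\alpha$ differ in exactly one element, and in that case $R_\beta\ne R_\alpha$. We have
$$
g(z,\zeta)q^{(k)}f^0(\zeta)=\sum_\beta\varphi_\beta(z)\,e^{(\zeta-z)(R_\alpha-R_\beta)}q_{\beta\alpha}+O\Bigl(\frac{\|q\|}{1+|\zeta|}\Bigr)
$$
with the bounded functions $\varphi_\beta(z)=E^0_\beta(z)e^{z(R_\alpha-R_\beta)}/W(z)$. For $|\zeta|\ge1$ this follows from (2.1), and for $|\zeta|\le1$ every term is $O(\|q\|)$. So the innermost integral in the Neumann series satisfies
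$$
\Bigl\|\int_y^\infty g(\rho y,\rho t)q^{(k)}f^0(\rho t)\,dt\Bigr\|\lesssim
\int_0^\infty\frac{\|q(t)\|\,dt}{1+|\rho|t}+\sum_\beta\Bigl|\int_y^\infty e^{\rho(t-y)(R_\alpha-R_\beta)}q_{\beta\alpha}\,dt\Bigr|. \eqno(3.4)
$$
For fixed $y$ the right side tends to $0$ as $\rho\to\infty$ in $K_\alpha$, by the Riemann--Lebesgue lemma. Dominated convergence completes part 1.

For part 2, let $q_0$ be the restriction of $q$ to $(0,1]$, and let $q_j$, $j\ge1$, be its restriction to $(2^{j-1},2^j]$. Write $f-f^0=\sum_jD_j$, where $D_j(\rho)$ is obtained by replacing $q$ with $q_j$ in the innermost integral of each term. Put $T=2^j$. All the variables of integration in $D_j$ are at most $T$, so $D_j$ continues holomorphically to $T^{-1}\Lambda$. By (3.4), (2.5) and Minkowski's inequality in the remaining variables,
$$
\|D_j\|_2\lesssim\|q_j\|_2,\qquad \int_{1/T}^\infty\|D_j(\omega(\tau+i\eta))\|^2d\tau\lesssim\|q_j\|_2^2\quad(|\eta|\le\ve/T).
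$$
In the second estimate the bounded exponential containing $\eta$ is absorbed in $q_j$. Applying (3.2) to each factor, we also get
$$
\|D_j(\rho)-D_j(0)\|\lesssim T^{1/2}\|q_j\|_2\,|T\rho|^\gamma,\qquad\rho\in T^{-1}\Lambda,\ |\rho|\le3/T. \eqno(3.5)
$$
Now apply Cauchy's estimate in the disks with center $\omega\tau$ and radius $\frac\ve2\min(\tau,1/T)$, using its area form for $\tau\ge2/T$. It yields
$$
\|D_j'(\omega\tau)\|\lesssim T^{1/2+\gamma}\tau^{\gamma-1}\|q_j\|_2\quad(\tau\le2/T),\qquad
\int_{2/T}^\infty\|D_j'(\omega\tau)\|^2d\tau\lesssim T^2\|q_j\|_2^2 .
$$
For a shift $h\le1/T$ along the ray, use (3.5) on $(0,h)$ and these bounds on $(h,\infty)$. For $h>1/T$ use the $L_2$ bound. The result is
$$
\|D_j(\cdot+h)-D_j\|_2\lesssim\|q_j\|_2\min(1,2^jh)^{1/2+\gamma}.
$$
Since $0<s<\frac12+\gamma$, Young's inequality for sequences gives
$$
\Bigl\|\sum_jD_j\Bigr\|_{H^s}^2\lesssim\sum_{i\ge0}\Bigl(2^{is}\sum_j\|q_j\|_2\min(1,2^{j-i})^{1/2+\gamma}\Bigr)^2\lesssim\sum_j2^{2js}\|q_j\|_2^2 .
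$$
The argument applies to each term of the series and keeps the factorial in the denominator. So the series converges in both norms, uniformly on bounded subsets of $X_s$. Its terms are homogeneous polynomials in $q$, and holomorphy follows. \hfill$\Box$

\medskip
{\bf Lemma 3.2.} Let $\alpha=(k,\dots,n)$ and $x>0$. A scalar multiple of $C_\alpha(x,\rho)$ equals $\Psi^0_\alpha(x,\rho)+o(e^{\rho xR_\alpha})$ as $\rho\to\infty$ in $\overline S$.

\medskip
{\bf Proof.} As in \cite{I1}, consider the equation
$$
Y(x)=\Psi^0_\alpha(x,\rho)+\int_0^x\wedge^{n-k+1}\bigl(\psi^0(\rho x)\psi^0(\rho t)^{-1}\bigr)q^{(n-k+1)}(t)Y(t)\,dt.
$$
Divide $Y$ by $|(\rho x)^{\mu_\alpha}|$ for $|\rho x|\le1$ and by $|e^{\rho xR_\alpha}|$ otherwise. By (2.2) and (2.3) the kernel and the free term become bounded. The solution is $O(x^{\mu_\alpha})$ at $0$, so it is a multiple of $C_\alpha$.

Consider the normalized innermost integral of the series, taken over $(0,y)$. The part over $(0,\delta)$ is small with $\delta$, uniformly in $\rho$. By (2.1) the rest is, up to $O(1/\rho)$, a combination with bounded coefficients of the integrals
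$$
\int_\delta^y e^{\rho(y-t)(R_\beta-R_\alpha)+\rho t(R_{\beta'}-R_\alpha)}q_{\beta\beta'}(t)\,dt,\qquad R_\beta\ne R_{\beta'}.
$$
The exponentials are bounded by $1$, so these integrals tend to $0$ (approximate $q$ by step functions). Dominated convergence finishes the proof. \hfill$\Box$

\bigskip
{\bf 4. Weyl-type solutions and the Weyl matrix.}

For $\rho\in S$, a {\it Weyl-type solution} is a matrix solution $\Psi$ of (1.1) such that $\Psi e^{-\rho xR}\to\Pi$ as $x\to\infty$ and $\Psi x^{-\mu}$ is bounded as $x\to0$. The first condition says that $E^{-1}\Psi\in\cN$. The second says that $C^{-1}\Psi$ is lower triangular. Hence $\Psi$ exists exactly when none of the {\it characteristic functions} $\Delta_k=\Delta_{[k]}$ vanishes at $\rho$, and then
$$
\Psi=CM,\qquad M=\sL(C^{-1}E).
$$
The $\Delta_k$ are those of \cite{I1}, with the index shifted by one. Their zeros off $\Sigma$ are the eigenvalues, and their zeros on $\Sigma$ are the spectral singularities. We write $\Delta_k^0=\Delta^0_{[k]}$; these numbers are nonzero by Condition $R_0$.

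\medskip
{\bf Definition 4.1.} The lower triangular function $M(\rho)$ is a {\it Weyl matrix} of $q$. It is determined up to an entire lower unipotent left factor. Its class modulo these factors is the {\it scattering data} of $q$. We put $M^0=(C^0)^{-1}\Psi^0$.

\medskip
{\bf Condition $G_0$.} No $\Delta_k$ vanishes in any closed sector.

\medskip
By Theorem 3.1 the potentials satisfying $G_0$ form an open set $\mathcal G\subset X_s$ containing $0$.

We now formulate conditions on an arbitrary lower triangular function $M$, meromorphic in $\mathbb C\setminus\Sigma$. Let $\cH$ be the class of functions that are holomorphic in each sector and continuous in its closure, with boundary values in $H^s$ on bounded parts of the closed rays. We use the same notation for functions given only in a disk centered at $0$.

\medskip
{\bf (M1)} For $k=1,\dots,n$ the tensor $\cM_k=\rho^{-\mu_{[k]}}M_1\wedge\dots\wedge M_k$ belongs to $\cH$ and has no zeros in the closed sectors.

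\medskip
Under (M1) let $\Delta_k$ be the component of $\cM_k$ with index $[k]$, and put $\Delta_0=1$. For a Weyl matrix this agrees with the earlier notation. We have
$$
M_{jk}=\rho^{\mu_k}(\cM_k)_{(1,\dots,k-1,j)}/\Delta_{k-1},\quad j\ge k. \eqno(4.1)
$$
No $\Delta_k$ vanishes identically, because $\det M\ne0$. Hence none vanishes on an interval of a ray. So $v=M_-^{-1}M_+$ is defined on a dense subset of $\Sigma$, namely where $\rho\ne0$ and all $\Delta_{k\pm}\ne0$.

\medskip
{\bf (M2)} $\Delta_k\to\Delta^0_k$ as $\rho\to\infty$ in each closed sector; $v\in\cN w\cN$ on the set just described; and $v-v^0\in H^s$ outside some disk.

\medskip
A {\it lift} of $M$ in a disk centered at $0$ is a function $\Phi$ such that $\Phi^{-1}M$ takes values in $\cN$ and $(\Phi\rho^{-\mu})^{\pm1}\in\cH$.

\medskip
{\bf Lemma 4.1.} Under (M1) a lift exists in every disk. If the jump $\Phi_-^{-1}\Phi_+$ of one lift belongs to $v^0+H^s_0$ near the origin, then this is true for every lift.

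\medskip
{\bf Proof.} In a closed truncated sector the components of $\cM_{k-1}$ have no common zero. The B\'ezout property of the disk algebra and polynomial approximation give a polynomial linear form $\ell$ for which $\ell(\cM_{k-1})$ has no zeros there. Take $\iota_\ell\cM_k/\ell(\cM_{k-1})$ as the $k$-th column of $\Phi\rho^{-\mu}$, and $\cM_1$ as the first. By (3.1) we get a lift; its determinant is $\Delta_n$, which has no zeros.

If $\Phi$ and $\Phi U$ are lifts, then $\rho^\mu U\rho^{-\mu}\in\cH$. So $U_{ij}\in\rho^{\mu_j-\mu_i}\cH$ for $i<j$. Hence $U_\pm\in I+H^s_0$ near $0$, and the second assertion follows. \hfill$\Box$

\medskip
{\bf (M3)} The jump of a lift of $M$ belongs to $v^0+H^s_0$ near the origin.

\medskip
This condition can be tested without a search. If no $\Delta_k$ vanishes at $0$, then $M$ is its own lift near $0$. In general, (4.1) shows that $Z^{-1}\sL(ZM)$ is a lift near $0$ for a generic constant matrix $Z$.

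\medskip
{\bf Theorem 4.1.} Every Weyl matrix of a potential $q\in X_s$ satisfies (M1)--(M3). For fixed $x>0$ we have $\Psi(\Psi^0)^{-1}\to I$ as $\rho\to\infty$ in each closed sector. If $q\in\mathcal G$, then $v-v^0\in H^s_0$ on every ray, and $v$ depends holomorphically on $q$.

\medskip
{\bf Proof.} We have $\cM_k=\rho^{-\mu_{[k]}}\wedge^k(C(1,\rho)^{-1})E_{[k]}(1,\rho)$. By (3.2) and Cauchy's estimate, $f^0$ is locally in $H^s$ on the closed ray. So (M1) follows from Theorem 3.1, where part 3 gives $\cM_k(0)\ne0$. The same theorem gives $\Delta_k\to\Delta_k^0$, and $\Delta_\alpha-\Delta^0_\alpha\in H^s$ for minimal $\alpha$.

On a ray we may take $E_+=E_-w$. Write $C^{-1}E_\pm=M_\pm u_\pm$ with $u_\pm\in\cN$. Then $v=u_-wu_+^{-1}\in\cN w\cN$. Being lower triangular, $v$ is block diagonal. Therefore $u_\pm$ may be replaced by their block diagonal parts, whose entries are
$$
u_{kj}=\Delta_{(1,\dots,k-1,j)}/\Delta_k\qquad(k<j\mbox{ in the same block}).
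$$
These multi-indices are minimal, and (M2) follows. Under $G_0$ the formula holds on the whole ray and is holomorphic in $q$. By part 3 of Theorem 3.1, the ratios at $\rho=0$ are the same as for $q=0$. Thus $v-v^0\in H^s_0$.

For general $q$, let $\tilde q$ be its restriction to $(x_0,\infty)$, with $x_0$ so large that $\tilde q\in\mathcal G$. The two systems have the same $E$ for $x\ge x_0$. Hence $C(x_0,\rho)^{-1}\tilde C(x_0,\rho)\tilde M(\rho)$ is a lift of $M$. Its jump is that of $\tilde M$, which proves (M3).

Finally, put $Y=e^{\rho xR}(\Psi^0)^{-1}\Psi e^{-\rho xR}$, and let $\mathfrak e_j$ be the coordinate vectors. By Theorem 3.1 and (2.3), $Y_{[k]}\to\mathfrak e_{[k]}$. By Lemma 3.2, $\operatorname{span}(Y_k,\dots,Y_n)$ tends to $\operatorname{span}(\mathfrak e_k,\dots,\mathfrak e_n)$. So $Y_k$ spans the intersection of two subspaces with transversal limits, and $Y_k=\lambda_k(\mathfrak e_k+o(1))$. Since $\lambda_1\cdots\lambda_k\to1$ for each $k$, we get $Y\to I$. It remains to use (2.3). \hfill$\Box$

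\medskip
{\bf Remark 4.1.} Suppose that two potentials have no spectral singularities, that their jumps $v$ coincide, and that $M\tilde M^{-1}$ is regular at the eigenvalues. Then $M\tilde M^{-1}$ is entire and its diagonal tends to $I$, so it is unipotent. In this case Definition 4.1 therefore gives the usual data: the matrix $v$ and the norming data at finitely many poles.

\bigskip
{\bf 5. The main equation.}

Our contours $\Gamma$ are $\Sigma$, the union of $\Sigma$ with a clockwise circle $|\rho|=r$, and this union without the parts of the rays inside the circle. Put
$$
\cC\phi(\rho)=\frac1{2\pi i}\int_\Gamma\frac{\phi(\zeta)\,d\zeta}{\zeta-\rho},\qquad\cE=\{\cC\phi:\ \phi\in L_2(\Gamma)\}.
$$
We use the following standard facts \cite{BK}, \cite{L}. The boundary operators $\cC_\pm$ are bounded in $L_2(\Gamma)$, and $\cC_+-\cC_-=1$. The space $\cE$ is the direct sum of the Hardy--Smirnov spaces $E^2$ of the components of $\mathbb C\setminus\Gamma$. In particular it is invariant under multiplication by bounded functions holomorphic off $\Gamma$, and it contains those of them that are $O(1/\rho)$.

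For a bounded matrix function $V$ on $\Gamma$ put
$$
\bA_V\phi=\phi-(\cC_-\phi)(V-I).
$$
Thus $\bA_V\phi=h_+-h_-V$ for $h=\cC\phi$. If $V-I\in L_2$, then $P=I+\cC\phi$ satisfies $P_+=P_-V$ exactly when $\phi$ solves the {\it main equation}
$$
\bA_V\phi=V-I. \eqno(5.1)
$$

\medskip
{\bf Lemma 5.1.} Let $m^{\pm1}$ be bounded and holomorphic off $\Gamma$. Then $\bA_V$ is invertible if and only if $\bA_{m_-Vm_+^{-1}}$ is. In particular $\bA_V$ is invertible for $V=m_-^{-1}m_+$. If in this case $V-I\in L_2$ and $m\to I$ along the bisector of a sector, then $P=m$.

\medskip
{\bf Proof.} Multiplication by $m$ is an automorphism of $\cE$, and
$$
(hm)_+-(hm)_-V=(h_+-h_-m_-Vm_+^{-1})\,m_+ .
$$
This proves the first two assertions. For the last, put $F=Pm^{-1}$ and take $\rho_0\notin\Gamma$. The function $(F(\rho)-F(\rho_0))/(\rho-\rho_0)$ lies in $\cE$ and has no jump. So $F$ is constant, and its limit along the bisector is $I$. \hfill$\Box$

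\medskip
Put $\cD F=\partial_xF-[\rho B+x^{-1}A,F]$. The operator $\cD$ is a derivation, and $\cD P=qP$ means that $P\Psi^0$ solves (1.1). Integrals over $\Gamma$ below are limits of the integrals over $|\rho|<t$ as $t\to\infty$.

\medskip
{\bf Lemma 5.2.} Let $0\le x_1<x_2<\infty$. Suppose that for $x\in(x_1,x_2)$ we have $\cD V=0$, $\|\bA_{V(x)}^{-1}\|\le\kappa$ and $\|V(x,\rho)-I\|\le\vartheta(\rho)$, where $\vartheta\in L_2\cap L_\infty$ tends to $0$ at infinity. Suppose also that $q_{\rm lin}=\frac1{2\pi i}\int_\Gamma[B,V-I]\,d\rho$ converges in $L_2(x_1,x_2)$. Let $\phi$ solve (5.1). Then
$$
q(x)=\frac1{2\pi i}\int_\Gamma[B,\phi(x,\rho)]\,d\rho \eqno(5.2)
$$
converges in $L_2(x_1,x_2)$, $\|q(x)-q_{\rm lin}(x)\|\lesssim\kappa\|\vartheta\|_2^2$, and $\cD P=qP$ off $\Gamma$.

\medskip
{\bf Proof.} The convergence and the estimate follow from $\phi=V-I+(\cC_-\phi)(V-I)$ and the Schwarz inequality.

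Assume first that $V-I$ has bounded support in $\rho$. Then so does $\phi$, and $\phi$ is smooth in $x$. The identity $\rho\,\cC\phi=\cC(\zeta\phi)-\frac1{2\pi i}\int\phi$ gives $\cD P-qP=\cC(\cD\phi-q\phi)$. This element $h$ of $\cE$ satisfies $h_+=h_-V$, so it is zero.

In general, replace $V$ by $I$ for $|\rho|>t$. This preserves $\cD V=0$. As $t\to\infty$, the truncated matrices converge to $V$ in $L_2\cap L_\infty$, uniformly in $x$. So the corresponding $P$ converge uniformly in $x$ for each $\rho\notin\Gamma$, and the corresponding $q$ converge in $L_2$. The equation passes to the limit. \hfill$\Box$

\medskip
Formula (5.2) was obtained for smooth potentials under Condition $G_0$ in \cite{I3}. We shall apply it to two kinds of data.

\medskip
{\it Case I.} A matrix $M$ satisfying (M1)--(M3) is given. Choose $r>0$ so that all zeros of the $\Delta_k$ lie in $|\rho|<r$. Let $\Gamma$ consist of the circle $|\rho|=r$ and the parts of the rays outside it. Put $\delta=\diag(M_{kk}/M^0_{kk})$ outside the circle and $\delta=I$ inside.

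\medskip
{\it Case II.} A function $v$ on $\Sigma$ is given, with the following properties.

\smallskip
{\bf (V1)} $v(\rho)$ is lower triangular and belongs to $\cN w\cN$.

{\bf (V2)} $v-v^0\in H^s_0$ on every ray.

{\bf (V3)} For each $k$ the increments of $\arg v_{kk}$ along all the rays add up to zero.

\smallskip\noindent
We denote the set of these $v$ by $\cV$. Here we take $r=0$, $\Gamma=\Sigma$ and $\delta=\diag(\delta_k)$, where $\delta_k=\exp\cC\log(v_{kk}/v^0_{kk})$ and the logarithms vanish at infinity. These logarithms belong to $H^s$, and by (V3) their values at $0$ add up to zero. Hence their Cauchy integral is bounded.

\medskip
In both cases $\delta^{\pm1}$ is bounded and $\delta\to I$ along the bisectors. We define
$$
V(x,\rho)=\Psi^0_-\,v\,(\Psi^0_+)^{-1}\ \mbox{ on the rays},\qquad V(x,\rho)=C^0M(\Psi^0)^{-1}\ \mbox{ on the circle}, \eqno(5.3)
$$
and write $\bA(x)=\bA_{V(x)}$. Clearly $\cD V=0$.

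\medskip
{\bf Condition $N_0$.} For every $x>0$ the equation $\bA(x)\phi=0$ has only the zero solution in $L_2(\Gamma)$.

\medskip
{\bf Theorem 5.1.} In both cases $\bA(x)$ extends to a norm continuous family of Fredholm operators of index zero on $[0,\infty)$, and $\bA(0)$ is invertible. Under Condition $N_0$, formula (5.2) defines an off-diagonal function $q$ that belongs to $L_2(0,x_2)$ for every $x_2$. For $\rho\notin\Gamma$ we then have $\cD P=qP$, and $P\to\fh\delta\fh^{-1}$ as $x\to0$.

\medskip
{\bf Proof.} On a ray, $V-I=\psi_-^0(\rho x)L(\rho)\psi^0_-(\rho x)^{-1}$, where $L=v(v^0)^{-1}-I$ is lower triangular and block diagonal. On matrices of this form, conjugation by $\psi^0_-(z)$ is bounded uniformly along the ray, by (2.2) and (2.3). As $z\to0$ it tends to $L\mapsto\fh(\diag L)\fh^{-1}$. On the circle, $V=C^0M(M^0)^{-1}(C^0)^{-1}$ tends uniformly to $\fh\delta_+\fh^{-1}$ as $x\to0$. Therefore $V-I$ is a continuous function of $x\ge0$ with values in $L_2\cap L_\infty$, and
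$$
V(0,\rho)=\fh\,\delta_-^{-1}\delta_+\,\fh^{-1}.
$$
By Lemma 5.1, $\bA(0)$ is invertible and $P(0,\rho)=\fh\delta\fh^{-1}$.

Continuous functions on $\Gamma\cup\{\infty\}$ commute with $\cC_-$ modulo compact operators. So Simonenko's local principle \cite{BK} applies: $\bA_V$ is Fredholm if for every $\rho_0\in\Gamma\cup\{\infty\}$ there is $V_0$ with $\bA_{V_0}$ Fredholm and $V-V_0\to0$ as $\rho\to\rho_0$. We take $V_0=m_-^{-1}m_+$, with $m$ constant and invertible in each component of $\mathbb C\setminus\Gamma$. At an interior point of an arc such a choice is obviously possible. At $0$ and $\infty$ we take $m=I$. Where a ray meets the circle, we take $m=I$ inside and the two limits of $C^0M(\Psi^0)^{-1}$ outside. Thus $\bA(x)$ is Fredholm, and its index is that of $\bA(0)$.

Under $N_0$ it follows that $\bA(x)^{-1}$ is bounded on $[0,x_2]$. On a ray, (2.1) gives
$$
V-I=\Pi e^{\rho xR}L_1(\rho)e^{-\rho xR}\Pi^{-1}+O\Bigl(\frac{\|L(\rho)\|}{1+|\rho|x}\Bigr), \eqno(5.4)
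$$
where $L_1=u^0L(u^0)^{-1}$ is block upper triangular. The commutator with $B$ removes the diagonal of the first term. So (2.5) shows that $q_{\rm lin}$ converges in $L_2(0,x_2)$; the circle adds a bounded function. Lemma 5.2 now applies. \hfill$\Box$

\bigskip
{\bf 6. Decay of the reconstructed potential.}

\medskip
{\bf Theorem 6.1.} In both cases, under Condition $N_0$, the function (5.2) belongs to $X_s$. Moreover $P(x,\rho)\to I$ as $x\to\infty$, for $\rho\notin\Sigma$, $|\rho|>r$.

In Case II, even without $N_0$, the operator $\bA(x)$ is invertible for all $x\ge x_2$, where $x_2$ depends only on a bound for $\|v-v^0\|_{H^s}$. Under $N_0$ the norm of $x^sq$ in $L_2(x_2,\infty)$ is estimated in terms of the same bound.

\medskip
{\bf Proof.} {\it Step 1. Passage to upper triangular factors.} In Case I take a lift $\Phi$ in the disk of radius $2r$, and put $U=\Phi^{-1}M$. In each sector we may multiply $\Phi\rho^{-\mu}$ on the right by an $\cN$-valued affine function of $\rho$. In this way we make $U=I$ at both ends of each arc of the circle $|\rho|=r$. Let $\tilde v$ be the jump of $\Phi$ for $|\rho|<r$, and let $\tilde v=v$ for $|\rho|\ge r$. Put $\tilde P=PC^0\Phi(\Psi^0)^{-1}$ inside the circle and $\tilde P=P$ outside. In Case II put $\tilde v=v$, $\tilde P=P$, and ignore all references to the circle.

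From now on the contour is the union of $\Sigma$ and the circle. We have $\tilde P-I\in\cE$ and $\tilde P_+=\tilde P_-\tilde V$, where
$$
\tilde V=\Psi^0_-\tilde v(\Psi^0_+)^{-1}\ \mbox{ on the rays},\qquad\tilde V=\Psi^0U(\Psi^0)^{-1}\ \mbox{ on the circle}.
$$
The function $\tilde v$ is continuous at $|\rho|=r$, so $\tilde v-v^0\in H^s_0$ on whole rays. It lies in the closed set $\cN w\cN$ on a dense set, hence everywhere. By the definition of a lift (and trivially in Case II),
$$
\tilde v_{ij}=O(\rho^{\mu_j-\mu_i}),\quad i<j,\quad\rho\to0. \eqno(6.1)
$$
Comparing the factorizations (2.4) of $\tilde v$ and $v^0$, we get
$$
\tilde v=u_-^{-1}v^0u_+,\qquad u_\pm\in\cN,\quad u_\pm-I\in H^s_0 .
$$
Consequently, on the rays,
$$
\tilde V=N_-^{-1}N_+,\qquad N_\pm=\Psi^0_\pm u_\pm(\Psi^0_\pm)^{-1}. \eqno(6.2)
$$

{\it Step 2. A common majorant.} For $a\in H^s(\mathbb R)$ with Fourier transform $\hat a$ put
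$$
\sigma_a(h)=\int|\hat a(t)|\min(1,h|t|)\,dt .
$$
Up to a constant, $\sigma_a$ majorizes the modulus of continuity of $a$, and also that of the Cauchy integral of $a$ in each closed half-plane. The function $y^{1/2-s}\min(1,y)$ is integrable against $dy/y$. So Young's inequality on the multiplicative group gives $\int_0^\infty\sigma_a^2h^{-2s}dh\lesssim\|a\|^2_{H^s}$.

Let $a$ run over the entries of all the $u_\pm-I$, extended by zero to the line, and over the entries of the boundary values of $U$ on the rays, smoothly cut off to a neighborhood of $|\rho|=r$. Put
$$
\sigma(h)=\min(1,h)^\gamma+\sum_a\sigma_a(h).
$$
This function is bounded, concave and nondecreasing. We have
$$
\|u_\pm-I\|\lesssim\sigma(|\rho|)\ \mbox{ on the rays},\qquad\|U-I\|\lesssim\sigma(\operatorname{dist}(\rho,\Sigma))\ \mbox{ on the circle}. \eqno(6.3)
$$
For the second bound, note that near the end of an arc $U$ is, up to sign, the Cauchy integral of its cut-off boundary values plus a function holomorphic across the ray.

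For $T=2^j\ge1$ define
$$
\ve_T^2=\int_0^\infty\frac{\sigma(h)^2\,dh}{(1+Th)^2}+\sum_a\int|\hat a(t)|^2\min(1,|t|/T)^2dt .
$$
Since $\sum_TT^{2s}(1+Th)^{-2}\lesssim h^{-2s}$ and $\sigma$ is concave and nondecreasing,
$$
\sum_TT^{2s}\ve_T^2<\infty,\qquad\sup_h\frac{\sigma(h)}{1+Th}\le\sigma(1/T)\lesssim T^{1/2}\ve_T\lesssim T^{1/2-s}. \eqno(6.4)
$$
Below $T$ is large and $x\in[T,2T]$. The constants in the estimates do not depend on $T$ or $x$.

\smallskip
{\it Step 3. Analytic approximation.} Put $c_0=\frac12\min_{i\ne j}|b_i-b_j|$. Choose $\eta$ with $\int\eta=1$ and $\hat\eta\in C_0^\infty(-c_0,c_0)$. For an entry $a$ of $u_\pm-I$, the convolution $a^T=a*T\eta(T\cdot)$ is entire. On the real line
$$
\|a^T-a\|_2\lesssim\ve_T,\qquad\|a^T-a\|_\infty\lesssim\sigma(1/T). \eqno(6.5)
$$
We have $|\eta(\zeta)|\lesssim(1+|\zeta|)^{-3}e^{c_0|\im\zeta|}$ and $|a(t)|\lesssim\sigma(|\zeta|)+(1+T|\zeta-t|)\sigma(1/T)$. Therefore
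$$
|a^T(\zeta)|\lesssim\bigl(\sigma(|\zeta|)+\sigma(1/T)\bigr)e^{c_0T|\im\zeta|}. \eqno(6.6)
$$

Fix a sector $S$, and let $\omega_S$ be the unit vector of its bisector. Let $\chi(\zeta)=(\zeta/(1+\zeta))^p$ with an integer $p>\re(\mu_n-\mu_1)$. For a boundary ray $\omega\mathbb R_+$ of $S$, let $u$ be that one of $u_\pm$ which belongs to the side of $S$, and put $a_{\omega ij}(\tau)=u_{ij}(\omega\tau)$. With the matrix units $\mathfrak e_{ij}$, define in $S$
$$
u^T(\rho)=I+\chi(T\rho/\omega_S)\sum_\omega\sum_{i<j}a^T_{\omega ij}(\rho/\omega)\,\mathfrak e_{ij},\qquad m=\Psi^0u^T(\Psi^0)^{-1}.
$$
The outer sum is over the two boundary rays. The inner sum is only over the pairs that lie in one block on the ray $\omega\mathbb R_+$. For such a pair, (2.2) and (2.3) give in $\overline S$
$$
\|\chi(T\rho/\omega_S)\,\Psi^0\mathfrak e_{ij}(\Psi^0)^{-1}\|\lesssim|e^{\rho x(R_i-R_j)}|\le e^{-2c_0T|\im(\rho/\omega)|}.
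$$
With (6.6) this yields
$$
\|m-I\|\lesssim\bigl(\sigma(|\rho|)+\sigma(1/T)\bigr)\sum_\omega e^{-c_0T|\im(\rho/\omega)|}. \eqno(6.7)
$$
As $\det m=1$, both $m$ and $m^{-1}$ are uniformly bounded. By the Paley--Wiener theorem, $a^T_{\omega ij}(\rho/\omega)e^{\rho x(R_i-R_j)}$ belongs to the Hardy space of the half-plane bounded by $\omega\mathbb R$ and containing $S$. Hence $m^{\pm1}-I\in\cE$. So $\hat P=\tilde Pm^{-1}$ satisfies
$$
\hat P-I\in\cE,\qquad\hat P_+=\hat P_-\hat V,\qquad\hat V=m_-\tilde Vm_+^{-1},\qquad\cD\hat V=0 .
$$

{\it Step 4. The new jump is small.} Consider a ray, and first let $x=T$. For $|\rho|\le1/T$, (2.2), (6.1) and (6.3) give
$$
\|\tilde V-I\|\lesssim\max_{i,j}|(\rho T)^{\mu_i-\mu_j}(\tilde v-v^0)_{ij}|\lesssim\sigma(1/T)+T^{-\gamma}\lesssim\sigma(1/T).
$$
By (6.7) the same bound holds for $\hat V-I$.

For $|\rho|\ge1/T$ the matrices $N_\pm^{\pm1}$ are bounded. By (6.2) and (2.3) it suffices to estimate $e^{\rho TR}(u^T-u)e^{-\rho TR}$ on each side of the ray. There are three kinds of terms.
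\begin{itemize}
\item The entries of $u$ within the blocks contribute $\chi\,(a^T-a)+(\chi-1)a$. Here $|\chi-1|\lesssim(1+T|\rho|)^{-1}$.
\item The other entries of $u$ are multiplied by $O(e^{-cT|\rho|})$ with some $c>0$.
\item The terms of $u^T$ that come from the other boundary ray are $O(\sigma(|\rho|)e^{-cT|\rho|})$ by (6.6), if $S$ is not a half-plane. If $S$ is a half-plane, they are bounded by $|a^T(-|\rho|)|=|(a^T-a)(-|\rho|)|$.
\end{itemize}
Thus each term is either covered by (6.5) or is $O(\sigma(|\rho|)/(1+T|\rho|))$. For $\vartheta(\rho)=\|\hat V(T,\rho)-I\|$ on $\Sigma$ we conclude that
$$
\|\vartheta\|_2\lesssim\ve_T,\qquad\|\vartheta\|_\infty\lesssim\sigma(1/T),\qquad\vartheta(\rho)\to0\ \mbox{ as }\rho\to\infty. \eqno(6.8)
$$

Now let $x\in[T,2T]$. We have $\hat V-I=\Psi^0_-\hat L(\Psi^0_-)^{-1}$, where $\hat L=u^T_-\tilde v(u^T_+)^{-1}(v^0)^{-1}-I$ is block upper triangular and independent of $x$. Put $Z=e^{\rho TR}u^0\hat L(u^0)^{-1}e^{-\rho TR}$ for $|\rho|\ge1/T$, and $Z=0$ otherwise. Then $\|Z\|\lesssim\vartheta$. By (2.1) for $|\rho|\ge1/T$ and by (2.2) for $|\rho|<1/T$,
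$$
\hat V(x,\rho)-I=\Pi e^{\rho(x-T)R}Z(\rho)e^{-\rho(x-T)R}\Pi^{-1}+O\Bigl(\frac{\vartheta(\rho)}{1+|\rho|x}\Bigr).
$$
Hence $\|\hat V-I\|\lesssim\vartheta$. As after (5.4), the integral $\int_\Sigma[B,\hat V-I]\,d\rho$ converges in $L_2(T,2T)$, and its norm is $O(\ve_T)$.

On the circle, (2.3) and (6.3) give $\|\hat V-I\|\lesssim\sigma(h)e^{-cTh}$, where $h=\operatorname{dist}(\rho,\Sigma)$. The norms of this majorant in $L_\infty$, $L_2$ and $L_1$ are $O(\sigma(1/T))$, $O(\ve_T)$ and $O(T^{-1/2}\ve_T)$. So the circle also contributes $O(\ve_T)$ to the linear term in $L_2(T,2T)$.

\smallskip
{\it Step 5. Conclusion.} By (6.4) and Step 4, $\|\bA_{\hat V}^{-1}\|\le2$ for large $T$. So $\hat P$ is the function given by (5.1) for $\hat V$. By Lemma 5.2, $\cD\hat P=\hat q\hat P$, where
$$
\|\hat q\|_{L_2(T,2T)}\lesssim\ve_T+T^{1/2}\ve_T^2\lesssim\ve_T .
$$
Outside the circle $\hat P=Pm^{-1}$ and $\cD m=0$, so $\cD\hat P=q\hat P$ as well. Far out on a bisector $\hat P$ is invertible, and therefore $q=\hat q$ on $(T,2T)$. Now (6.4) and Theorem 5.1 give $q\in X_s$.

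For fixed $\rho\notin\Sigma$, $|\rho|>r$, we have $\hat P-I=O(\ve_T)$, and $m\to I$ by (6.7). Hence $P\to I$.

In Case II the construction and the estimates of $\hat V$ do not use $N_0$, and all the constants depend only on a bound for $\|v-v^0\|_{H^s}$. Lemma 5.1 transfers invertibility from $\bA_{\hat V}$ to $\bA(x)$. \hfill$\Box$

\bigskip
{\bf 7. Inverse scattering problem. Necessary and sufficient conditions.}

\medskip
{\bf Problem IP.} Given $A$, $B$ and $M$, decide whether $M$ is a Weyl matrix of a potential $q\in X_s$, and if so find $q$.

\medskip
The next theorem is the main result of the paper.

\medskip
{\bf Theorem 7.1.} Let Assumption 1 and Condition $R_0$ hold. A lower triangular function $M$, meromorphic in $\mathbb C\setminus\Sigma$, is a Weyl matrix of a potential $q\in X_s$ if and only if it satisfies (M1), (M2), (M3) and Condition $N_0$. The potential is unique and is given by (5.1)--(5.3), with any $r$ allowed in Case I. Thus the scattering transform is a bijection from the whole of $X_s$ onto the set of such $M$ modulo entire lower unipotent left factors.

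\medskip
{\bf Proof.} {\it Necessity and uniqueness.} Conditions (M1)--(M3) were proved in Theorem 4.1. Fix $x>0$. Put $m=\Psi(\Psi^0)^{-1}$ for $|\rho|>r$ and $m=C(C^0)^{-1}$ for $|\rho|<r$. Then $\det m=1$ and $V=m_-^{-1}m_+$. By Theorem 4.1, $m$ is bounded and tends to $I$. Lemma 5.1 gives Condition $N_0$ and $P=m$. So $\cD P=qP$. By Theorem 5.1 the same equation holds with the function (5.2) in place of $q$. Hence the two coincide.

{\it Sufficiency.} Define $q$ by (5.2). By Theorems 5.1 and 6.1, $q\in X_s$. For $\rho\notin\Sigma$, $|\rho|>r$, the matrix $P\Psi^0$ solves (1.1). Here $P$ is bounded as $x\to0$ and tends to $I$ as $x\to\infty$. So $P\Psi^0$ is the Weyl-type solution $\Psi$ of $q$.

Put $C=PC^0$ for $|\rho|<r$ and $C=\Psi M^{-1}$ for $|\rho|>r$. By (5.3) this function has no jump on $\Gamma$. It is locally of Smirnov class, so it is entire in $\rho$. Let $\tilde C$ be a regular frame of $q$. The matrix $\tilde C^{-1}C$ is entire and independent of $x$. For $|\rho|<r$ we have $P\to I$ as $x\to0$, so $\tilde C^{-1}C$ is lower unipotent there, and therefore everywhere. Thus $C$ is a regular frame of $q$. The corresponding Weyl matrix equals $M$ for $|\rho|>r$, and by analytic continuation in all of $\mathbb C\setminus\Sigma$. \hfill$\Box$

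\medskip
We turn to the problem posed in \cite{I1}, in which only $v$ is given and Condition $G_0$ is assumed. By (2.4), the correspondence $v=\sL(\sr w)$ identifies $\cV$ with an open subset of an affine space over $(H^s_0)^{n(n-1)}$. This subset is defined by the nonvanishing of the leading principal minors of $\sr w$ and by (V3). If no three of the $b_j$ are collinear, the nontrivial blocks of $v$ are simply
$$
\begin{pmatrix}\varkappa&0\\1&-1/\varkappa\end{pmatrix},
$$
where $\varkappa$ is the corresponding entry of $\sr$.

\medskip
{\bf Theorem 7.2.} The set $\cV_*$ of those $v\in\cV$ that satisfy Condition $N_0$ is open and dense in $\cV$. The map $q\mapsto v$ is a biholomorphism of $\mathcal G$ onto $\cV_*$.

\medskip
{\bf Proof.} {\it Bijectivity.} Let $q\in\mathcal G$. Theorem 4.1 gives (V1) and (V2). The functions $M_{kk}/M^0_{kk}$ have no zeros in the closed sectors and tend to $1$. The argument principle, summed over the sectors, gives (V3). The matrix $m=\Psi(\Psi^0)^{-1}$ is now bounded near $\rho=0$ as well, by (4.1). As in Theorem 7.1 we get $N_0$ and formula (5.2).

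Conversely, let $v\in\cV_*$ and define $q\in X_s$ by (5.2). As before, $P\Psi^0$ is the Weyl-type solution of $q$, now for every $\rho\notin\Sigma$. Letting $x\to0$ in $P=CM(M^0)^{-1}(C^0)^{-1}$, we find that $M_{kk}/M^0_{kk}=\delta_k$. So $\Delta_k=\Delta_k^0\delta_1\cdots\delta_k$ is bounded away from zero, and $q\in\mathcal G$. The jump of $P\Psi^0$ is $v$.

{\it Openness and holomorphy.} The operator $\bA(x)$ depends continuously on $(x,v)\in[0,\infty)\times\cV$. By Theorem 6.1 it is invertible for large $x$, locally uniformly in $v$. Hence $\cV_*$ is open. The direct map is holomorphic by Theorem 4.1. The functions $V-I$ and $q_{\rm lin}$ depend linearly and boundedly on $v-v^0$. So the inverse map is holomorphic with values in $L_2(0,x_2)$, for every $x_2$. By Theorem 6.1 it is locally bounded in $X_s$. Therefore it is holomorphic with values in $X_s$.

{\it Density.} Fix $x>0$, and let $\mathcal Z_x$ be the set of $v\in\cV$ for which $\bA(x;v)$ is not invertible. The family is holomorphic and Fredholm of index zero, so $\mathcal Z_x$ is locally the zero set of a holomorphic function. Its interior is therefore a union of components of $\cV$. The dilations $v(t\,\cdot)$, $t\ge1$, form a continuous path in $\cV$. The operator $\bA(x;v(t\,\cdot))$ is similar to $\bA(x/t;v)$, which is invertible for large $t$. Thus no component lies in $\mathcal Z_x$, and $\mathcal Z_x$ is nowhere dense.

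Take a ball $\mathcal B\subset\cV$ in the coordinates $\sr$, so small that $\bA(x;v)$ is invertible for all $v\in\mathcal B$ and all $x$ outside a compact interval $[x_1,x_2]\subset(0,\infty)$. For each $x\in[x_1,x_2]$ choose $v\in\mathcal B\setminus\mathcal Z_x$ such that $v-v^0$ has bounded support. By compactness, finitely many of these points serve for all $x$. Let $\mathcal B'$ be the intersection of $\mathcal B$ with their complex affine hull.

The supports are bounded, so $\bA$ is real analytic on $(0,\infty)\times\mathcal B'$. Hence the pairs $(x,v)$ at which it is not invertible form a real analytic set. Each slice $x=\mathrm{const}$ of this set is a proper complex analytic subset of the convex set $\mathcal B'$, so it has real codimension at least $2$. The whole set therefore has smaller dimension than $\mathcal B'$, and its projection to $\mathcal B'$ has measure zero. Every point of $\mathcal B'$ outside the projection belongs to $\cV_*$. \hfill$\Box$

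\medskip
Finally we give a class in which $N_0$ can be omitted. Let $n=2p$, $B=i\diag(\beta_1,\dots,\beta_n)$ with real $\beta_1>\dots>\beta_n$, $J=\diag(I_p,-I_p)$ and $A^*=-JAJ$. Then $\Sigma=\mathbb R$, and $w$ reverses all the indices. Put $\sm=wv$ for $\rho>0$ and $\sm=wv^{-1}$ for $\rho<0$.

\medskip
{\bf Corollary 7.1.} In this situation $v$ is the jump matrix of a potential $q\in\mathcal G$ with $q^*=-JqJ$ if and only if $v$ satisfies (V1)--(V3) and $\sm^*=J\sm J$.

\medskip
{\bf Proof.} Let $q\in\mathcal G$. Write $\Psi^\uparrow=\Psi$ in the upper half-plane and $\Psi^\downarrow=\Psi w$ in the lower one, so that $\Psi^\uparrow=\Psi^\downarrow\sm$. Put $k'=n+1-k$; then $\mu_{k'}=-\overline{\mu_k}$. It follows that the matrices $\Psi^\uparrow$, $\Psi^\downarrow$ of the potential $-Jq^*J$ are $J(\Psi^\downarrow(\bar\rho)^*)^{-1}J$ and $J(\Psi^\uparrow(\bar\rho)^*)^{-1}J$. Their jump is $J\sm^*J$. So the symmetry of $q$ implies that of $\sm$, and the converse follows from Lemma 5.1.

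It remains to derive $N_0$ from the listed conditions. We use a vanishing argument of the type in \cite{Z3}. Let a row $h\in\cE$ satisfy $h_+=h_-V$. Put $\varphi=h\Psi^{0\uparrow}e^{-\rho xB}$ in the upper half-plane and $\xi=h\Psi^{0\downarrow}e^{-\rho xB}$ in the lower one. On $\mathbb R$ we have $\varphi=\xi\sm_x$, where $\sm_x=e^{\rho xB}\sm e^{-\rho xB}$. By (2.2) and (2.3), each product $\varphi_k(\rho)\overline{\xi_k(\bar\rho)}$ belongs to the Hardy class with exponent $1$, so its integral vanishes. Hence
$$
\int_{\mathbb R}\xi(\sm_x+\sm_x^*)\xi^*\,d\rho=0 .
$$
The matrix $\sm+\sm^*=\sm+J\sm J$ has only two diagonal $p\times p$ blocks. By (V1), $\sm_{jk}=0$ for $j+k>n+1$, and all leading principal minors of $\sm$ equal $1$. So the lower block is zero and the upper block is positive definite. Therefore $\xi_1=\dots=\xi_p=0$.

Let $k\le p$ and suppose that $\xi_j=0$ for $j<k'$. Then $\varphi_ke^{i\rho x(\beta_k-\beta_{k'})}=\xi_{k'}\sm_{k'k}$ on $\mathbb R$. The entry $\sm_{k'k}$ is the ratio of the upper and lower boundary values of $\delta_kM^0_{kk}$. So $\varphi_ke^{i\rho x(\beta_k-\beta_{k'})}$ and $\xi_{k'}$, each divided by $\delta_kM_{kk}^0$, are restrictions of one entire function of polynomial growth. It decays exponentially along the positive imaginary axis, so it is zero. Taking $k=p,p-1,\dots,1$, we get $\xi=0$, and hence $h=0$. \hfill$\Box$

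\begin{thebibliography}{99}

\bibitem{I1} M. Ignatyev, Spectral analysis for differential systems with a singularity, Results Math. 71 (2017), 1531--1555; arXiv:1606.01563.

\bibitem{I2} M. Yu. Ignatiev, On Weyl-type solutions of differential systems with a singularity. The case of discontinuous potential, Math. Notes 108 (2020), 814--826.

\bibitem{I3} M. Yu. Ignatiev, Reconstruction formula for differential systems with a singularity, Izv. Saratov Univ. Math. Mech. Inform. 21 (2021), 282--293.

\bibitem{I4} M. Yu. Ignat'ev, On scattering data for differential systems with a singularity, Math. Notes 111 (2022), 879--893.

\bibitem{I5} M. Yu. Ignat'ev, Constructive solution of scattering inverse problem for systems of ordinary differential equations with singularities, Moscow Univ. Math. Bull. 78 (2023), 83--94.

\bibitem{I6} M. Ignatiev, Characterization of scattering data for differential systems with a singularity, 2026.

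\bibitem{AHM} S. Albeverio, R. Hryniv, Ya. Mykytyuk, Reconstruction of radial Dirac operators, J. Math. Phys. 48 (2007), 043501.

\bibitem{BC} R. Beals, R. R. Coifman, Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math. 37 (1984), 39--90.

\bibitem{BDT} R. Beals, P. Deift, C. Tomei, Direct and inverse scattering on the line, Amer. Math. Soc., Providence, 1988.

\bibitem{BK} A. B\"ottcher, Yu. I. Karlovich, Carleson curves, Muckenhoupt weights, and Toeplitz operators, Birkh\"auser, Basel, 1997.

\bibitem{BEKT} R. Brunnhuber, J. Eckhardt, A. Kostenko, G. Teschl, Singular Weyl--Titchmarsh--Kodaira theory for one-dimensional Dirac operators, Monatsh. Math. 174 (2014), 515--547.

\bibitem{CL} E. A. Coddington, N. Levinson, Theory of ordinary differential equations, McGraw-Hill, New York, 1955.

\bibitem{DZ} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, Ann. of Math. 137 (1993), 295--368.

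\bibitem{G} F. R. Gantmacher, The theory of matrices, vol. 2, Chelsea, New York, 1959.

\bibitem{L} J. Lenells, Matrix Riemann--Hilbert problems with jumps across Carleson contours, Monatsh. Math. 186 (2018), 111--152.

\bibitem{Ser} F. Serier, Inverse spectral problem for singular Ablowitz--Kaup--Newell--Segur operators on $[0,1]$, Inverse Problems 22 (2006), 1457--1484.

\bibitem{W} W. Wasow, Asymptotic expansions for ordinary differential equations, Interscience, New York, 1965.

\bibitem{Y} V. A. Yurko, Method of spectral mappings in the inverse problem theory, VSP, Utrecht, 2002.

\bibitem{Z1} X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, Comm. Pure Appl. Math. 42 (1989), 895--938.

\bibitem{Z3} X. Zhou, The Riemann--Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20 (1989), 966--986.

\bibitem{Z2} X. Zhou, $L^2$-Sobolev space bijectivity of the scattering and inverse scattering transforms, Comm. Pure Appl. Math. 51 (1998), 697--731.

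\end{thebibliography}

\end{document}
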